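\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\setlist[enumerate]{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\slope}{slope}

\title{Drawing Planar 3-Trees with Few Segments: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{segment} of a straight-line drawing is a maximal path of collinear edges.
H\"ultenschmidt, Kindermann, Meulemans, and Schulz showed that a planar 3-tree with $n$ vertices can be drawn with $(8n-17)/3$ segments on an $O(n)\times O(n^2)$ grid in $O(n^2)$ time.
We prove this by one short induction and a count.
The proof needs no Schnyder realizers, canonical orders, or shifting, and it gives a linear-time algorithm.
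It works for all $n\ge6$, which is exactly the range in which the bound is true.
Their bound for maximal outerplanar graphs follows from the same induction.
A second, independent induction draws every tree with the minimum number of segments on a polynomial grid, which answers one of their questions.
\end{abstract}

\section{Introduction}

Several edges of a graph can share one line segment in a drawing, so a drawing may consist of far fewer segments than edges. The number of segments is one form of \emph{visual complexity}~\cite{schulz}. It is harder to keep small if the vertices must lie on a small integer grid.

H\"ultenschmidt et al.~\cite{hkms} gave such grid drawings for three graph classes; see Table~\ref{tab:results}. Their central theorem~\cite[Theorem~3]{hkms} states that every planar 3-tree with $n$ vertices has a drawing with at most $(8n-17)/3$ segments on an $O(n)\times O(n^2)$ grid, computable in $O(n^2)$ time. The purpose of this paper is to give a simple proof of that theorem.

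\begin{table}[ht]
\centering
\caption{Grid drawings of graphs with $n$ vertices, $\vartheta$ of them of odd degree. The exponent $\alpha=\log_2 3$ is written as $1.58$ in~\cite{hkms}.}
\label{tab:results}
\medskip
\small
\begin{tabular}{lllll}
\toprule
\textbf{Class} & \textbf{Segments} & \textbf{Grid} & \textbf{Time} & \textbf{Ref.}\\
\midrule
planar 3-trees & $(8n-17)/3$ & $O(n)\times O(n^2)$ & $O(n^2)$ & \cite{hkms}\\
3-connected planar & $(8n-14)/3$ & $O(n)\times O(n^2)$ & $O(n)$ & \cite{kmss}\\
planar 3-trees & $(8n-17)/3$ & $27n\times 27n^2$ & $O(n)$ & \textbf{Thm.~\ref{thm:3tree}}\\
\midrule
maximal outerplanar & $3n/2$ & $O(n)\times O(n^2)$ & $O(n^2)$ & \cite{hkms}\\
2-connected outerplanar & $(3n-3)/2$ & $O(n)\times O(n^2)$ & $O(n)$ & \cite{kmss}\\
maximal outerplanar & $(3n-3)/2$ & $n\times n^2$ & $O(n)$ & \textbf{Thm.~\ref{thm:outer}}\\
\midrule
trees & $\lceil 3(n-1)/4\rceil$ & $O(n^2)\times O(n^\alpha)$ & $O(n)$ & \cite{hkms}\\
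trees & $3n/4-1$ & $n\times n$ & $O(n)$ & \cite{kmss}\\
trees & $\vartheta/2$ & quasi-polynomial & $O(n)$ & \cite{hkms}\\
trees & $\vartheta/2$ & $2n^\alpha\times 2n^\alpha$ & $O(n)$ & \textbf{Thm.~\ref{thm:tree}}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
Without a grid, Dujmovi\'c et al.~\cite{desw} obtained the tight bounds $2n-2$ for plane 3-trees and $\vartheta/2$ for trees. Durocher and Mondal~\cite{dm} drew triangulations with few segments by spending one segment per leaf on trees of a Schnyder realizer.

The proof in~\cite{hkms} draws one Schnyder tree in this way, with integer slopes. It inserts the vertices in a canonical order and shifts part of the contour after every insertion. Correctness rests on four lemmas and six invariants, and the count uses a bound of Bonichon et al.~\cite{blm} on the leaves of a realizer.

The closest later work is by Kindermann, Mchedlidze, Schneck, and Symvonis~\cite{kmss}. They handle all 3-connected planar graphs in linear time, with one more segment. Their proof bounds the leaves of a Schnyder realizer, uses that Schnyder trees are orderly spanning trees, and constructs a slope-disjoint drawing of such a tree. It then relies on the monotone drawing algorithm of Hossain and Rahman~\cite{hr} to add the remaining edges without crossings.

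\paragraph{Contributions.}
Section~\ref{sect:3trees} contains the whole proof for planar 3-trees. From~\cite{hkms,kmss} we keep the plan of drawing the best of three families of paths with integer slopes. Cutting along straight paths and recursing is also a known technique off the grid; see, e.g., Goe\ss{}mann et al.~\cite{goessmann}. Our new ingredient is a condition on a single triangle that passes to the triangles inside it and keeps the recursion on the grid. Every vertex is put inside the triangle into which it was stacked, so planarity is immediate.

Section~\ref{sect:outer} deduces the bound for maximal outerplanar graphs. Section~\ref{sect:trees} is independent of the other two. It strengthens both tree theorems of~\cite{hkms} and answers the question, asked there, whether $\vartheta/2$ segments are possible on a polynomial grid. We are not aware of an earlier answer. We do not treat the circular-arc results of~\cite{hkms} or the larger graph classes of~\cite{kmss}.

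\paragraph{Preliminaries.}
All drawings are straight-line and crossing-free. A drawing is \emph{on a $W\times H$ grid} if its vertices are integer points in an axis-parallel rectangle of width $W$ and height $H$. Arithmetic on $O(\log n)$-bit integers takes constant time. An \emph{alignment} is a pair of edges that leave a common vertex in opposite directions. A segment with $j$ edges contains $j-1$ alignments, so
\[
  \#\text{segments}=\#\text{edges}-\#\text{alignments}.
\]

To \emph{stack} a vertex into a triangular face is to insert it there and join it to the three corners. A \emph{planar 3-tree} is a graph built from a triangle by stacking; it has $3n-6$ edges. It is standard that an embedded planar 3-tree can be built from its outer triangle by stacking into inner faces, and that such a construction can be found in linear time~\cite{mnra}. This is the only outside fact about planar 3-trees that we use.

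\section{Planar 3-trees on the grid}\label{sect:3trees}

Let $G$ be an embedded planar 3-tree with $n$ vertices.

\paragraph{Cells.}
We record the triangles that occur during the stacking as ordered triples, called \emph{cells}. The outer triangle, in some order, is a cell. The \emph{size} $|\Delta|$ of a cell $\Delta=(a,b,c)$ is the number of vertices strictly inside it. If $\Delta$ is nonempty, the vertex $v$ stacked into it is its \emph{center}, and
\[
  (v,b,c),\qquad (a,v,c),\qquad (a,b,v)
\]
are cells, its first, second, and third \emph{child}. If every center is drawn in the interior of the triangle of its cell, then there are no crossings, since every stacking just splits a triangle into three.

Let $t_i(\Delta)$ be the number of nonempty $i$-th children among the proper descendants of~$\Delta$, and write $t_i$ if $\Delta$ is the outer cell. There are $n-3$ nonempty cells, one per inner vertex, and every cell but the outer one is a child. Hence
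\begin{equation}\label{eq:count}
  t_1+t_2+t_3\ge n-4 .
\end{equation}
Reordering the outer corners permutes $t_1,t_2,t_3$, so we may choose the order such that $t_1$ is the largest.

\paragraph{Drawing.}
A cell of size $k$ only needs room for $k$ columns and $k$ integer slopes.

\begin{lemma}\label{lem:cell}
Let $\Delta=(a,b,c)$ be a cell of size $k$ whose corners are placed at grid points with
\begin{equation}\label{eq:room}
  \min\{x(b),x(c)\}-x(a)>k
  \qquad\text{and}\qquad
  \slope(a,c)-\slope(a,b)>k .
\end{equation}
Then the inside of $\Delta$ can be drawn on the grid, within the triangle $abc$, with at least $t_1(\Delta)$ alignments that use no edge incident to $b$ or $c$.
\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Let $u_0=a$, and let $u_i$ be the center of $(u_{i-1},b,c)$ for $i=1,2,\dots$, until the cell $(u_m,b,c)$ is empty. All other vertices inside $\Delta$ lie in the cells
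\[
  L_i=(u_{i-1},b,u_i)\quad\text{and}\quad U_i=(u_{i-1},u_i,c),\qquad 1\le i\le m;
\]
see Fig.~\ref{fig:cell}. With $p=\sum_i|L_i|$ and $q=\sum_i|U_i|$, we have $k=m+p+q\ge p+q+1$. By~\eqref{eq:room}, the integer $s=\lfloor\slope(a,b)\rfloor+p+1$ therefore satisfies
\[
  s-\slope(a,b)>p\qquad\text{and}\qquad\slope(a,c)-s>q .
\]
Place $u_1,\dots,u_m$ on the line through $a$ with slope $s$, at the grid points given by
\[
  x(u_i)=x(u_{i-1})+1+|L_i|+|U_i| .
\]
This line meets the side $bc$ in an interior point $z$, and
$x(u_m)=x(a)+k<\min\{x(b),x(c)\}\le x(z)$.
So $u_i$ lies strictly between $u_{i-1}$ and $z$, and hence in the interior of the triangle $u_{i-1}bc$.

The cells $L_i$ and $U_i$ again satisfy~\eqref{eq:room}. The first inequality holds by the choice of $x(u_i)$, as $b$ and $c$ lie to the right of $u_i$. For the second, note that $u_{i-1}$ lies to the left of $b$ and $c$, on or above the line $ab$, and on or below the line $ac$. Thus
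\begin{align*}
  s-\slope(u_{i-1},b)&\ge s-\slope(a,b)>p\ge|L_i|,\\
  \slope(u_{i-1},c)-s&\ge \slope(a,c)-s>q\ge|U_i|.
\end{align*}
Draw all these cells by induction. Together with the alignments of the path $u_0,\dots,u_m$, we get $m-1+\sum_i\bigl(t_1(L_i)+t_1(U_i)\bigr)$ alignments that avoid $b$ and $c$. This number is $t_1(\Delta)$, because the nonempty first children not counted by the sum are the cells $(u_i,b,c)$ with $1\le i<m$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (a) at (0,0);
\coordinate (b) at (7,0.3);
\coordinate (c) at (7.5,4.2);
\coordinate (u1) at (1.8,0.54);
\coordinate (u2) at (3.6,1.08);
\coordinate (u3) at (5.2,1.56);
\coordinate (z) at (7.24,2.172);
\fill[black!10] (u1)--(b)--(u2)--cycle;
\fill[black!22] (u1)--(u2)--(c)--cycle;
\draw (a)--(b)--(c)--cycle;
\foreach \v in {u1,u2,u3} {\draw (b)--(\v)--(c);}
\draw[very thick] (a)--(u3);
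\draw[dotted,thick] (u3)--(z);
\foreach \v in {a,b,c,u1,u2,u3} {\fill (\v) circle (1.6pt);}
\node[left] at (a) {$a=u_0$};
\node[right] at (b) {$b$};
\node[right] at (c) {$c$};
\node[right] at (z) {$z$};
\node[below] at (u1) {\small $u_1$};
\node at (5.75,1.48) {\small $u_m$};
\node at (3.7,0.73) {\small $L_2$};
\node at (3.58,1.37) {\small $U_2$};
\end{tikzpicture}
\caption{The induction step of Lemma~\ref{lem:cell} for $m=3$ (not to scale).}
\label{fig:cell}
\end{figure}

\paragraph{Analysis.}
Lemma~\ref{lem:cell} and~\eqref{eq:count} already give $3n-6-(n-4)/3=(8n-14)/3$ segments. We save one more by placing a few vertices at centroids. This makes new edges prolong old ones, as in the construction of Dujmovi\'c et al.~\cite{desw}.

\begin{theorem}\label{thm:3tree}
Every planar 3-tree with $n\ge6$ vertices has a drawing with at most $(8n-17)/3$ segments on a $27n\times27n^2$ grid, and such a drawing can be found in $O(n)$ time.
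\end{theorem}

\begin{proof}
The outer cell has size $n-3\ge3$. Descending from it, we find a cell $\Delta$ of size $k\ge3$ whose children have size at most~2. Delete the $k$ vertices inside $\Delta$. By~\eqref{eq:count}, we may assume that the remaining planar 3-tree has $t_1\ge(n-k-4)/3$. Place its outer corners at $(0,0)$, $(n,0)$, $(n,n^2)$, which satisfies~\eqref{eq:room}, and apply Lemma~\ref{lem:cell}.

Now scale the drawing by 27 and stack the deleted vertices again, each at the centroid of its cell. They form at most three levels, so they land on grid points. The centroid of a triangle and the centroid of any one of its children lie on a common median, in this order as seen from the corner. Hence each of these vertices, except the center of $\Delta$, creates a new alignment. In total there are at least
\[
  \frac{n-k-4}{3}+k-1=\frac{n+2k-7}{3}\ge\frac{n-1}{3}
\]
alignments, and so at most $3n-6-(n-1)/3=(8n-17)/3$ segments.

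The sizes of all cells and the numbers $t_1,t_2,t_3$ are computed bottom-up in linear time. A step of Lemma~\ref{lem:cell} then places its $m$ vertices in $O(m)$ time.
\end{proof}

The condition $n\ge6$ is not stated in~\cite{hkms}, but it is necessary. If edges $uv$ and $vw$ are aligned, then $u$ and $w$ are nonadjacent, and the pair $\{u,w\}$ determines the alignment. Planar 3-trees with $3$, $4$, $5$ vertices have $0$, $0$, $1$ nonadjacent pairs. They thus need at least $3$, $6$, $8$ segments, which exceeds $(8n-17)/3$ in each case.

\section{Maximal outerplanar graphs on the grid}\label{sect:outer}

As in~\cite{hkms}, we reduce this case to planar 3-trees by adding one vertex.

\begin{theorem}\label{thm:outer}
Every maximal outerplanar graph with $n\ge3$ vertices has an outerplanar drawing with at most $(3n-3)/2$ segments on an $n\times n^2$ grid, and such a drawing can be found in $O(n)$ time.
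\end{theorem}

\begin{proof}
The graph is a triangulated polygon; let $ab$ be one of its sides. It can be grown from the path $a,b$ by repeatedly attaching a triangle $uvu'$ to an edge $uu'$ of the current path and rerouting the path through $v$. If we add a vertex $c$ adjacent to all others, each such step stacks $v$ into the face $uu'c$. We obtain a planar 3-tree with $n+1$ vertices and outer cell $(a,b,c)$ in which every nonempty cell has $c$ as its third corner. So $t_3=0$. By~\eqref{eq:count}, after swapping $a$ and $b$ if necessary, $t_1\ge(n-3)/2$.

Apply Lemma~\ref{lem:cell} with corners $(0,0)$, $(n,0)$, $(n,n^2)$, and delete $c$. This brings all vertices to the outer face and keeps the $t_1$ alignments. At most $2n-3-(n-3)/2=(3n-3)/2$ segments remain. The time bound follows as in Theorem~\ref{thm:3tree}.
\end{proof}

\section{Trees on the grid}\label{sect:trees}

Like the constructions in~\cite{schulz,hkms}, we continue each edge into the largest subtree below it and pair up the other edges. Enclosing the smaller subtrees in balls along a heavy path is an idea that Duncan et al.~\cite{duncan} used off the grid. To stay on the grid, we use $L_1$-balls and turn whole subdrawings by integer linear maps.

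\paragraph{Diamonds.}
A \emph{planted tree} is a tree rooted at a vertex of degree~1. Let
\[
  D(w)=\{(x,y): |y|<x \text{ and } |y|<w-x\}
\]
be the open $L_1$-ball of radius $w/2$ around $(w/2,0)$. Let $\alpha=\log_2 3$. By convexity,
\begin{equation}\label{eq:convex}
  (p+q)^\alpha-p^\alpha\ge(2q)^\alpha-q^\alpha=2q^\alpha\qquad\text{for } p\ge q\ge0 .
\end{equation}

\begin{lemma}\label{lem:tree}
Every planted tree with $e$ edges has a grid drawing in which
\begin{enumerate}[label=(\roman*)]
\item the root is at the origin and its edge runs along the positive $x$-axis,
\item all other points of the drawing lie in $D(w)$, for an integer $w\le2e^\alpha$, and
\item there are $\lfloor d/2\rfloor$ alignments at every vertex of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the neighbor of the root. If $e=1$, put $v$ at $(1,0)$ and take $w=2$. Otherwise, the remaining edges form planted trees $T_0,\dots,T_k$ with common root $v$ and with $e_0\ge\dots\ge e_k$ edges. Draw them by induction, with parameters $w_0,\dots,w_k$. Set
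\[
  \rho=\max\{1,w_1,2w_2,\dots,kw_k\},\qquad w=2\rho+w_0,
\]
and put $v$ at $(\rho,0)$. Translate the drawing of $T_0$ by $(2\rho,0)$ and prolong its root edge leftwards to $v$. For $1\le j\le k$, apply to the drawing of $T_j$ the map $z\mapsto v+M_j(z)$, where
\[
  M_{2i+1}(x,y)=(y+2ix,\;x)\qquad\text{and}\qquad M_{2i+2}=-M_{2i+1}\qquad(i\ge0).
\]
These maps are invertible and affine, and they send grid points to grid points.

Let $j\in\{2i+1,2i+2\}$, let $(x,y)\in D(w_j)$, and write $(X,Y)=M_j(x,y)$. Then $Y>0$ for odd $j$, $Y<0$ for even $j$, and $|X/Y-2i|=|y|/x<1$. So $T_1,\dots,T_k$ meet each other and the $x$-axis only in $v$. They lie in $D(2\rho)$, since
\[
  |X|+|Y|\le |y|+x+2ix<(2i+1)w_j\le jw_j\le\rho .
\]
The sets $D(2\rho)$ and $(2\rho,0)+D(w_0)$ are disjoint subsets of $D(w)$. Hence the drawing is crossing-free and, apart from the root, lies in $D(w)$. At $v$, the edge from the root is aligned with the root edge of $T_0$, and the root edges of $T_{2i+1}$ and $T_{2i+2}$ are aligned whenever both exist. This gives~(iii).

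It remains to bound $w$. If $k=0$, then $w\le2+2e_0^\alpha\le2e^\alpha$. Otherwise $\rho=jw_j$ for some $j\ge1$, and $j$ applications of~\eqref{eq:convex} give
\[
  w\le2\bigl(e_0^\alpha+2je_j^\alpha\bigr)\le2(e_0+je_j)^\alpha\le2e^\alpha .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:tree}
Every tree with $n\ge2$ vertices, $\vartheta$ of them of odd degree, has a drawing with the minimum number $\vartheta/2$ of segments on a $2n^{\log_2 3}\times2n^{\log_2 3}$ grid, and such a drawing can be found in $O(n)$ time.
\end{theorem}

\begin{proof}
In any drawing, some segment ends at each vertex of odd degree. Root the tree at a leaf and apply Lemma~\ref{lem:tree}. By~(iii), exactly one segment ends at each vertex of odd degree and none ends elsewhere. The grid size follows from~(ii).

One bucket sort orders the subtrees at all vertices by size. We compute the values $\rho$ and $w$ bottom-up and then compose the affine maps top-down, in constant time per edge. Each composed map sends the diamond of a subtree into that of the whole tree, so its coefficients have $O(\log n)$ bits.
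\end{proof}

Since $\vartheta/2\le\lfloor n/2\rfloor\le\lceil3(n-1)/4\rceil$, this contains both results for trees in~\cite{hkms}.

\section{Conclusions}

The bounds of H\"ultenschmidt et al.\ for planar 3-trees and maximal outerplanar graphs come from one fact: condition~\eqref{eq:room} is inherited when a cell is cut along a straight path of suitable integer slope. A recursion of similar length draws trees with the fewest possible segments on a polynomial grid.

\paragraph{Open problems.}
Placing every vertex of a planar 3-tree at a centroid gives at most $2n-2$ segments, but may require an exponential grid. Is $2n+O(1)$ attainable on a polynomial grid? For trees, it remains to determine the smallest grid that always allows $\vartheta/2$ segments.

\end{document}
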